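\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\ga{{\mathfrak A}}
\def\gb{{\mathfrak B}}
\def\gc{{\mathfrak C}}
\def\gd{{\mathfrak D}}
\def\cb{{\mathcal B}}
\def\ce{{\mathcal E}}
\def\cf{{\mathcal F}}
\def\ch{{\mathcal H}}
\def\ck{{\mathcal K}}
\def\cl{{\mathcal L}}
\def\cam{{\mathcal M}}
\def\cn{{\mathcal N}}
\def\cp{{\mathcal P}}
\def\cs{{\mathcal S}}
\def\ba{{\mathbb A}}
\def\bc{{\mathbb C}}
\def\br{{\mathbb R}}
\def\bt{{\mathbb T}}
\def\bz{{\mathbb Z}}
\def\a{\alpha}
\def\g{\gamma}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\F{\Phi}
\def\om{\omega}
\def\id{{\rm id}}
\def\di{{\rm d}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
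\newtheorem{examp}{Example}[section]

\begin{document}

\title[Noncommutative skew-products]
{Invariant states, unique ergodicity and minimality of noncommutative skew-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Operator Algebras, Skew-Product, Compact Quantum Groups, Invariant States, Unique Ergodicity, Minimality}
\subjclass[2020]{37A55, 46L30, 46L55, 46L67}

\begin{abstract}
We study extensions of a $C^*$-dynamical system $(\ga,\theta)$ by a compact group or a compact quantum group, the main example being the skew-products on $\ga\rtimes_\a\bz$. When the base is uniquely ergodic, we show that the invariant states of the extension form the state space of a $C^*$-algebra on which the compact (quantum) group acts ergodically. Over an arbitrary base, we characterise unique ergodicity with respect to the fixed-point subalgebra. For skew-products over any uniquely ergodic $C^*$-dynamical system, this property holds precisely when all solutions of the cohomological equations are continuous, as Del Vecchio, Fidaleo and Rossi expected. Finally, we determine which skew-products over a commutative strictly ergodic base are minimal. Topological ergodicity is not sufficient, which answers a question of Crismale, Del Vecchio, Griseta and Rossi in the negative.
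\end{abstract}

\maketitle

\section{Introduction}

Extensions by a compact group are among the few constructions in ergodic theory whose outcome can be predicted from the data. The model case is the skew-product $(x,z)\mapsto(\theta(x),f(x)z)$ on $X\times\bt$, due to Anzai \cite{A}. Over a strictly ergodic base, Furstenberg \cite{Fu} reduced its study to the cohomological equations $f^n\cdot(w\circ\theta)=w$, $n\neq0$. The system is uniquely ergodic exactly when these have no nonzero measurable solution, and minimal exactly when they have no nonzero continuous solution.

After the work on the noncommutative torus in \cite{OP,DFGR}, Del Vecchio, Fidaleo and Rossi \cite{DFR1} defined skew-products on a general crossed product $\ga\rtimes_\a\bz$. These are the automorphisms $\F_{\theta,u}$ which restrict to $\theta$ on $\ga$ and send the unitary $V$ implementing $\a$ to $uV$, with $u\in\ga$. Suppose that $\theta$ has a single invariant state $\om_o$, and write $(uV)^n=u_nV^n$. The cohomological equations become
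\begin{equation}
\label{intro}
\a^{-n}(u_n)\theta(a)=a\,,\quad n\in\bz\,.
\end{equation}
Their ``continuous'' solutions lie in $\ga$, and their ``measurable'' solutions lie in the GNS Hilbert space of $\om_o$. By \cite{DFR1}, Theorem 9.2, Furstenberg's criterion for unique ergodicity remains valid. The same paper considers unique ergodicity with respect to the fixed-point subalgebra \cite{AD}, that is the norm convergence of all Ces\`aro averages. It shows that this property forces every measurable solution to be continuous. The converse is proved there for classical systems and is left open in general.

The closest later work is that of Crismale, Del Vecchio, Griseta and Rossi \cite{CDGR}, who treat actions of unimodular amenable groups on $C(X)\rtimes_\a\bz$. For such a \emph{commutative} base, they prove the converse, describe the invariant states, and extend the results of \cite{DFR2} on invariant conditional expectations. They also ask whether minimality, in the sense of \cite{LP}, is equivalent to the absence of continuous solutions for $n\neq0$. The relation between these two properties had already been raised in \cite{DFR1}.

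Our first purpose is to treat an arbitrary base $\ga$. The method uses nothing about the crossed product except its gauge symmetry. We therefore consider an action $\F$ of an amenable group on a $C^*$-algebra $\gb$ which commutes with an action of a compact group, or compact quantum group, $K$ whose fixed-point algebra is $\ga$. When the base is uniquely ergodic, Theorem \ref{structure} shows that the quotient of $\gb$ by the closed span of the elements $b-\F_g(b)$ is a $C^*$-algebra $\gd$ on which $K$ acts ergodically. Consequently
$$
\cs(\gb)^\F\cong\cs(\gd)\,,
$$
and the spectral subspaces of $\gd$ are the spaces of measurable solutions. In Section \ref{secue} we deduce the criterion for unique ergodicity for all such extensions. For skew-products, $\gd$ is $\bc$ or $C(\bt)$. We also obtain a von Neumann algebraic form of the criterion without the assumption, made in \cite{DFR1}, that $\om_o$ has central support.

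In Theorem \ref{relative} we characterise unique ergodicity with respect to the fixed-point subalgebra for every compact extension, with no assumption on the base. The problem left open in \cite{DFR1} is a special case, and has an affirmative answer in full generality ({\it cf.} Corollary \ref{converse}).

Our second purpose is to settle the question on minimality. Let the base be $C(X)$, with a unique invariant measure $\mu$ of full support. Let $F$ be the closed face generated by $\mu$ in the simplex of $\a$-invariant probability measures. Theorem \ref{minimal} says that the skew-product is minimal if and only if, for $n\neq0$, \eqref{intro} has no nonzero solution in the completion of $C(X)$ under the norm
$$
\|a\|_F=\sup_{\nu\in F}\|a\|_{L^2(X,\nu)}\,.
$$
For $\a=\id$ this is Furstenberg's criterion. On the irrational noncommutative torus it says instead that minimality is equivalent to unique ergodicity. For a single automorphism and metrisable $X$, we show in Theorem \ref{sharp} that the equivalence proposed in \cite{CDGR} holds for all $u$ if and only if $\a$ has finite order. Over a noncommutative base we obtain a criterion for minimality in terms of faces of $\cs(\gb)$ ({\it cf.} Proposition \ref{faces}), but we do not reduce it to an equation in a space determined by the base alone.

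Several of our tools have well-known origins. Compression to the invariant vectors goes back to \cite{LR}. The algebra $\gd$ plays the role of the homogeneous space which parametrises the ergodic measures of a classical group extension \cite{KN}; see also \cite{AKTH} for asymptotically abelian systems. For commutative algebras, criteria like that of Corollary \ref{converse} appear among the topological Wiener--Wintner theorems \cite{W,SW,Sc}. Completions in uniform $2$-norms are familiar from \cite{Oz}. The last section contains examples showing the limits of our statements.

\section{Preliminaries}
\label{secpre}

The $C^*$-algebras carrying a dynamics are unital, with identity $I$. Tensor products are minimal, inner products of Hilbert spaces are linear in the first variable, and $[\,\cdot\,]$ denotes the closed linear span. We write $\cs(\gb)$ for the state space of $\gb$, and $\cp(X)$ for the Radon probability measures on a compact space $X$.

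\vskip.3cm

Throughout, $G$ is an amenable locally compact group. A \emph{$C^*$-dynamical system} $(\gb,\F)$ is a pointwise norm-continuous action of $G$ by $*$-automorphisms. Its fixed-point subalgebra is $\gb^\F$, and its invariant states form the set $\cs(\gb)^\F$, whose extreme points are called \emph{ergodic}. The system is \emph{topologically ergodic} if $\gb^\F=\bc I$, \emph{uniquely ergodic} if it has only one invariant state, and \emph{strictly ergodic} if moreover this state is faithful.

Fix a net $(\sigma_i)$ of Radon probability measures on $G$ which is asymptotically invariant in norm under each left and each right translation, and put
$$
M_i(b):=\int_G\F_g(b)\,\di\sigma_i(g)\,,\qquad \cn:=[\,b-\F_g(b)\mid b\in\gb,\ g\in G\,]\,.
$$
For $G=\bz$ one can take the Ces\`aro averages. We have $M_i(b)-b\in\cn$, and $M_i\to0$ pointwise on $\cn$. Hence
\begin{equation}
\label{dist}
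\lim_i\|M_i(b)\|=\dist(b,\cn)\,.
\end{equation}
Moreover, $M_i(b)$ converges in norm if and only if $b\in\gb^\F+\cn$, so this subspace is closed. The positive and negative parts of an invariant hermitian functional are invariant. By the Hahn--Banach theorem, the following are therefore equivalent ({\it cf.} \cite{AD,CDGR}):
\begin{itemize}
\item[--] invariant states are determined by their restrictions to $\gb^\F$;
\item[--] $\gb=\gb^\F+\cn$;
\item[--] $M_i(b)$ converges in norm for all $b\in\gb$.
\end{itemize}
In this case the system is \emph{uniquely ergodic w.r.t. the fixed-point subalgebra}. The limit $\ce$ of the $M_i$ is then a conditional expectation onto $\gb^\F$, and $\psi\mapsto\psi\circ\ce$ is an affine bijection of $\cs(\gb^\F)$ onto $\cs(\gb)^\F$.

For a covariant representation $(\ch,\pi,U)$, let $P$ be the projection onto the space $\ch^G$ of invariant vectors. The mean ergodic theorem gives
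\begin{equation}
\label{met}
\pi(M_i(b))\eta\longrightarrow P\pi(b)\eta\,,\quad b\in\gb\,,\ \eta\in\ch^G\,.
\end{equation}
The covariant GNS representation of $\f\in\cs(\gb)^\F$ is $(\ch_\f,\pi_\f,U^\f,\xi_\f)$, with corresponding projection $P_\f$. The state $\f$ is \emph{weakly clustering} if $\ch_\f^G=\bc\xi_\f$.

\vskip.3cm

Let $K$ be a compact quantum group, with $C^*$-algebra $Q$, coproduct $\Delta$ and Haar state $\mathsf h$. An \emph{action} of $K$ on $\gb$ is a unital $*$-homomorphism $\delta:\gb\to\gb\otimes Q$ such that
$$
(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta\,,\qquad[\delta(\gb)(I\otimes Q)]=\gb\otimes Q\,.
$$
For an ordinary compact group, $Q=C(K)$ and this is a continuous action in the usual sense. The map $E:=(\id\otimes\mathsf h)\delta$ is a conditional expectation onto $\ga:=\{b\mid\delta(b)=b\otimes I\}$. The action is \emph{ergodic} if $\ga=\bc I$.

For each class $\g$ of irreducible representations of $K$ there is $\chi_\g\in Q$, independent of the action, such that
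$$
E_\g(b):=(\id\otimes\mathsf h)\big((I\otimes\chi_\g^*)\delta(b)\big)
$$
is a projection onto the \emph{spectral subspace} $\gb_\g$. The trivial class gives $E$ and $\ga$. We use the following facts, for which see also \cite{DC}.
\begin{itemize}
\item[(a)] (\cite{Po}) The $\gb_\g$ are closed $\ga$-bimodules whose sum is a dense $*$-subalgebra, and $\gb_\g^*=\gb_{\bar\g}$. If $x$ and $y$ lie in different spectral subspaces, then $E(y^*x)=0$.
\item[(b)] (\cite{HLS} for groups, \cite{Bo} in general) The spectral subspaces of an ergodic action are finite dimensional.
\end{itemize}
The Schwarz inequality for $\id\otimes\mathsf h$ gives
\begin{equation}
\label{index}
x^*x\leq\|\chi_\g\|^2E(x^*x)\,,\quad x\in\gb_\g\,.
\end{equation}

\begin{defin}
Suppose that $\delta\circ\F_g=(\F_g\otimes\id)\circ\delta$ for all $g\in G$, and let $\theta$ be the restriction of $\F$ to $\ga$. We then call $(\gb,\F)$ a \emph{compact extension} of the \emph{base} $(\ga,\theta)$.
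\end{defin}

No freeness is required of $\delta$. The maps $E_\g$ commute with $\F$, and we put $\gb_\g^\F:=\gb_\g\cap\gb^\F$. If $\nu\in\cs(\ga)^\theta$, then $\f=\nu\circ E$ is $\F$-invariant. By (a), $\ch_\f$ is the orthogonal sum of the $U^\f$-invariant subspaces
$$
\ch_{\f,\g}:=[\pi_\f(\gb_\g)\xi_\f]\,.
$$

\vskip.3cm

A \emph{skew-product} is a compact extension in which $\gb=\ga\rtimes_\a\bz$, with $VaV^*=\a(a)$, and $K=\bt$ acts by the gauge automorphisms $\rho_z(V^na)=z^nV^na$. Here $E$ is faithful, $\gb_n=V^n\ga$, and
$$
v_{n,g}:=V^{-n}\F_g(V^n)
$$
is a unitary of $\ga$. For $G=\bz$ we obtain exactly the automorphisms $\F_{\theta,u}$ of \cite{DFR1}, with $v_{n,1}=\a^{-n}(u_n)$. An element $V^na$ is invariant if and only if
\begin{equation}
\label{cont}
v_{n,g}\theta_g(a)=a\,,\quad g\in G\,.
\end{equation}
For $\nu\in\cs(\ga)^\theta$, the map $\pi_\nu(a)\xi_\nu\mapsto\pi_{\nu\circ E}(V^na)\xi_{\nu\circ E}$ extends to a unitary of $\ch_\nu$ onto $\ch_{\nu\circ E,n}$. It identifies $\ch^G_{\nu\circ E,n}$ with the space of solutions $\eta\in\ch_\nu$ of
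\begin{equation}
\label{meas}
\pi_\nu(v_{n,g})U^\nu_g\eta=\eta\,,\quad g\in G\,.
\end{equation}
We refer to $n$ as the \emph{level} of these equations. As in \cite{DFR1}, a solution of \eqref{meas} is \emph{continuous} if it equals $\pi_\nu(a)\xi_\nu$ for a solution $a\in\ga$ of \eqref{cont}.

\section{The invariant states of a compact extension}
\label{secinv}

Given $(\gb,\F)$, let $(\ch,\pi,U)$ be the direct sum of the covariant GNS representations of all the invariant states. Define a unital completely positive map by
$$
\Psi:\gb\to\cb(\ch^G)\,,\qquad\Psi(b):=P\pi(b)|_{\ch^G}\,,
$$
and let $\gd$ be the $C^*$-algebra generated by its range.

\begin{lem}
\label{univ}
With the above notation:
\begin{itemize}
\item[(i)] $\Psi(\gb)$ is $\sigma$-weakly dense in $\gd''$;
\item[(ii)] for every covariant representation $(\ch',\pi',U')$, there is a normal representation of $\gd''$ on $(\ch')^G$ which sends $\Psi(b)$ to the compression of $\pi'(b)$;
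\item[(iii)] $\|\Psi(b)\|=\dist(b,\cn)$ for all $b\in\gb$, and so $\Psi(\gb)$ is norm closed.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{met}, $\Psi(a)\Psi(b)$ is the strong limit of the bounded net $\Psi(aM_i(b))$. Since multiplication is separately $\sigma$-weakly continuous, the $\sigma$-weak closure of $\Psi(\gb)$ is a unital $*$-algebra.

(ii) Choose a maximal family of invariant unit vectors $\eta_j\in\ch'$ with mutually orthogonal cyclic subspaces $[\pi'(\gb)\eta_j]$. Each of these subspaces reduces $\pi'$ and $U'$, and carries the covariant GNS representation of an invariant state $\f_j$. The orthogonal complement of their sum has no nonzero invariant vector. Hence $(\ch')^G\cong\bigoplus_j\ch^G_{\f_j}$, and we take the direct sum of the restrictions of $\gd''$ to the reducing subspaces $\ch_{\f_j}^G\subset\ch^G$.

(iii) The contraction $\Psi$ vanishes on $\cn$, which gives one inequality. For the other, let $f\in\gb^*$ have norm one and vanish on $\cn$, so that $f$ is invariant. By the polar decomposition of functionals (\cite{T}, Section III.4), there is a unique state $\f$ with $|f(x)|^2\leq\f(x^*x)$ for all $x$. By uniqueness $\f$ is invariant. We can write $f(x)=\langle\pi_\f(x)\xi_\f,\eta\rangle$ for a unique $\eta\in\ch_\f$. This vector has norm at most one and, again by uniqueness, is invariant. Thus
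$$
|f(b)|=|\langle\Psi(b)\xi_\f,\eta\rangle|\leq\|\Psi(b)\|\,,
$$
and the Hahn--Banach theorem concludes the proof.
\end{proof}

So far $\Psi(\gb)$ is only known to be an operator system. For a compact extension of a uniquely ergodic system, the finiteness result (b) makes it an algebra.

\begin{thm}
\label{structure}
Let $(\gb,\F)$ be a compact extension of a uniquely ergodic system $(\ga,\theta)$ with invariant state $\om_o$, and let $\om:=\om_o\circ E$. Then $K$ has an ergodic action $\delta^\gd$ on $\gd$ such that $\delta^\gd\circ\Psi=(\Psi\otimes\id)\circ\delta$. Furthermore:
\begin{itemize}
\item[(i)] $\Psi(\gb)=\gd$, $\Psi(\gb_\g)=\gd_\g$ for all $\g$, the kernel of $\Psi$ is $\cn$, and $\lim_i\|M_i(b)\|=\|\Psi(b)\|$ for all $b\in\gb$;
\item[(ii)] $\psi\mapsto\psi\circ\Psi$ is an affine homeomorphism of $\cs(\gd)$ onto $\cs(\gb)^\F$, which sends the $K$-invariant state $\tau$ of $\gd$ to $\om$;
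\item[(iii)] $x\mapsto x\xi_\om$ is a linear bijection of $\gd_\g$ onto $\ch^G_{\om,\g}$, and $\|x\xi_\om\|^2=\tau(x^*x)$;
\item[(iv)] $\Psi$ is an injective $*$-homomorphism on $\gb^\F$, and $\Psi(cbc')=\Psi(c)\Psi(b)\Psi(c')$ for $c,c'\in\gb^\F$ and $b\in\gb$.
\end{itemize}
\end{thm}
\begin{proof}
Let $Q$ act on $\ch_Q$ in its universal representation. The pair $((\pi\otimes\id)\delta,\,U\otimes I)$ is a covariant representation, whose space of invariant vectors is $\ch^G\otimes\ch_Q$. Lemma \ref{univ} (ii) gives a normal $*$-homomorphism $\delta^\gd$ on $\gd''$ with
$$
\delta^\gd(\Psi(b))=(\Psi\otimes\id)\delta(b)\in\gd\otimes Q\,.
$$
It maps $\gd$ into $\gd\otimes Q$, and the coaction identity holds on $\gd$ because it holds on the generators. Put $Y:=[\delta^\gd(\gd)(I\otimes Q)]$. The set of $x\in\gd$ with $x\otimes I\in Y$ contains $\Psi(\gb)$, by the density condition for $\delta$. It is a closed subalgebra, since $y\otimes I\in Y$ implies
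$$
Y(y\otimes I)\subset[\delta^\gd(\gd)(y\otimes I)(I\otimes Q)]\subset Y\,.
$$
Hence $Y=\gd\otimes Q$, and $\delta^\gd$ is an action of $K$ on $\gd$.

Its spectral projections satisfy $E^\gd_\g\circ\Psi=\Psi\circ E_\g$. They are $\sigma$-weakly continuous, because every bounded functional on $Q$ is normal in the universal representation. By Lemma \ref{univ} (i),
\begin{equation}
\label{sandwich}
\Psi(\gb_\g)\subset\gd_\g\subset\overline{\Psi(\gb_\g)}^{\,\sigma\text{-weak}}\,.
\end{equation}

Every unit vector of $\ch^G$ defines an invariant state on $\ga$, which must be $\om_o$. Therefore $\Psi(a)=\om_o(a)I$ for $a\in\ga$, and \eqref{sandwich} for the trivial class shows that $\delta^\gd$ is ergodic. By (b), each $\gd_\g$ is finite dimensional. Then $\Psi(\gb_\g)$ is $\sigma$-weakly closed, and \eqref{sandwich} gives $\Psi(\gb_\g)=\gd_\g$. Thus $\Psi(\gb)$ is norm dense in $\gd$, and (i) follows from Lemma \ref{univ} (iii) and \eqref{dist}.

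The map in (ii) is affine and continuous, takes values in $\cs(\gb)^\F$, and is injective by (i). It is onto, since an invariant state $\f$ is the image of the vector state of $\xi_\f$. The state $\tau$ is given by $E^\gd(x)=\tau(x)I$, and $E^\gd(\Psi(b))=\Psi(E(b))=\om(b)I$. In particular, $\tau$ is the vector state of $\xi_\om$.

For (iii), we have
$$
\ch^G_{\om,\g}=[P_\om\pi_\om(\gb_\g)\xi_\om]=[\Psi(\gb_\g)\xi_\om]=\gd_\g\xi_\om\,,
$$
and injectivity follows from \eqref{index} applied to $\gd$. Finally, if $c\in\gb^\F$, then $\pi(c)$ commutes with $P$, and $\|\Psi(c)\|=\|c\|$ by (i). This proves (iv).
\end{proof}

\begin{rem}
Every ergodic action of $K$ occurs as $\gd$, as one sees by taking $\F$ trivial. The invariant states form a simplex exactly when $\gd$ is commutative. If in addition $K$ is a group, it acts transitively on the spectrum of $\gd$, so the ergodic states form a single $K$-orbit, as in the classical case \cite{KN}.
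\end{rem}

\section{Unique ergodicity and the solutions of the cohomological equations}
\label{secue}

In this section the base is uniquely ergodic, and we keep the notation of Theorem \ref{structure}. We first extend the equivalences (i)--(iv) of \cite{DFR1}, Theorem 9.2, to all compact extensions.

\begin{thm}
\label{ue}
For a compact extension of a uniquely ergodic system, the following are equivalent:
\begin{itemize}
\item[(i)] $\ch^G_{\om,\g}=\{0\}$ for every nontrivial $\g$;
\item[(ii)] $\om$ is weakly clustering;
\item[(iii)] $\om$ is ergodic;
\item[(iv)] $(\gb,\F)$ is uniquely ergodic.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{structure}, each of (i), (ii) and (iv) means that $\gd=\bc I$, whereas (iii) means that $\tau$ is pure. It remains to show that $\gd=\bc I$ when $\tau$ is pure.

The pairing $(x',y)\mapsto\tau(x'y)$ between the finite-dimensional spaces $\gd_\g$ and $\gd_{\bar\g}$ is nondegenerate by \eqref{index}. Given $x\in\gd_\g$, there is thus $x'\in\gd_\g$ with $\tau(yx)=\tau(x'y)$ for $y\in\gd_{\bar\g}$. Both sides vanish on the other spectral subspaces, so the equality holds for all $y\in\gd$. If $\tau(d^*d)=0$, the Cauchy--Schwarz inequality now gives
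$$
\tau(x^*d^*dx)=\tau(x'x^*d^*d)=0\,.
$$
As $\g$ and $x$ are arbitrary, $\pi_\tau(d)=0$. Hence $\xi_\tau$ is separating for the irreducible $C^*$-algebra $\pi_\tau(\gd)$. By Kadison's transitivity theorem, $\ch_\tau$ is one dimensional. By (a) and \eqref{index}, $\gd_\g=\{0\}$ for all nontrivial $\g$.
\end{proof}

We now specialise to skew-products. Let $e\in\pi_{\om_o}(\ga)''$ be the projection onto $[\pi_{\om_o}(\ga)'\xi_{\om_o}]$. It equals $I$ precisely when $\om_o$ has central support in $\ga^{**}$.

\begin{thm}
\label{skew}
Consider a skew-product over a uniquely ergodic system, and the equations \eqref{meas} with $\nu=\om_o$.
\begin{itemize}
\item[(i)] There is an integer $m\geq0$ such that the space of solutions at level $n$ is one dimensional for $n\in m\bz$, and zero otherwise.
\item[(ii)] If $m=0$, the skew-product is uniquely ergodic. If $m>0$, then $\gd$ is generated by a unitary $W\in\gd_m$ with spectrum $\bt$. In this case $\cs(\ga\rtimes_\a\bz)^\F\cong\cp(\bt)$, and $\rho_z$ acts on this set as the rotation by $z^m$.
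\item[(iii)] The map $x\mapsto x\xi_{\om_o}$ is a bijection from the solutions $x\in\pi_{\om_o}(\ga)''e$ of
\begin{equation}
\label{vn}
\pi_{\om_o}(v_{n,g})U^{\om_o}_gx(U_g^{\om_o})^*=x\,,\quad g\in G\,,
\end{equation}
onto the solutions of \eqref{meas}.
\end{itemize}
\end{thm}
\begin{proof}
If $x,y\in\gd_n$, then $x^*x$, $xx^*$ and $x^*y$ are scalars by ergodicity. Hence $\gd_n$ is zero or is spanned by a unitary. Taking products and adjoints, we see that the levels with $\gd_n\neq\{0\}$ form a subgroup $m\bz$. If $m>0$, the powers of a unitary $W\in\gd_m$ span the nonzero spectral subspaces. The spectrum of $W$ is invariant under all rotations, so it is $\bt$. Now (i) and (ii) follow from Theorem \ref{structure}.

For (iii), we drop $\om_o$ from the notation. The map $x\mapsto x\xi$ is injective on $\pi(\ga)''e$, and it sends solutions of \eqref{vn} to solutions of \eqref{meas}. Let $\eta$ solve \eqref{meas}. By Theorem \ref{structure} and \eqref{met}, there is $a\in\ga$ such that $\eta=\lim_i\pi(a_i)\xi$, where $a_i:=V^{-n}M_i(V^na)\in\ga$. Take a weak cluster point $y$ of the bounded net $\pi(a_i)$, and put $x:=ye$. Then $x\xi=\eta$. Since $e$ commutes with $U_g$, the operator $\pi(v_{n,g})U_gxU_g^*$ belongs to $\pi(\ga)''e$. It sends $\xi$ to $\eta$, and therefore equals $x$.
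\end{proof}

Thus a skew-product is uniquely ergodic if and only if \eqref{vn} has no nonzero solution in $\pi_{\om_o}(\ga)''e$ for $n\neq0$. For $e=I$ this is condition (v) of \cite{DFR1}, Theorem 9.2. The projection $e$ cannot be omitted in general, see Example \ref{excuntz}.

\section{Unique ergodicity with respect to the fixed-point subalgebra}
\label{secrel}

We now drop all assumptions on the base. To pass from ergodic states to arbitrary invariant states we use a result of Pierrot \cite{Pi}, whose short proof we recall. If $\cam$ is a right Hilbert module over a $C^*$-algebra $\gc$ and $\psi\in\cs(\gc)$, let $\cam_\psi=\cam\otimes_\gc\ch_\psi$ be the Hilbert space obtained by composing the inner product with $\psi$.

\begin{lem}
\label{pierrot}
Let $\cl\subset\cam$ be a closed submodule whose image is dense in $\cam_\psi$ for every pure state $\psi$. Then $\cl=\cam$.
\end{lem}
\begin{proof}
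The operators $y\mapsto l(x|y)$, with $l\in\cl$ and $x\in\cam$, have as closed span a right ideal $R$ of the algebra $\ck(\cam)$ of compact operators, and $[R\cam]=\cl$. If $\cl\neq\cam$, then $R$ is proper, so $R^*$ lies in the left kernel of a pure state of $\ck(\cam)$. The corresponding irreducible representation $\kappa$ satisfies $[\kappa(R)\ch_\kappa]\neq\ch_\kappa$. By Morita equivalence ({\it e.g.} \cite{RW}, Chapter 3), $\kappa$ is equivalent to the natural representation on $\cam_\psi$ for a pure state $\psi$ of $\gc$. But $[R\cam_\psi]$ is the closure of the image of $\cl$, a contradiction.
\end{proof}

\begin{thm}
\label{relative}
For a compact extension $(\gb,\F)$ of an arbitrary system $(\ga,\theta)$, the following are equivalent:
\begin{itemize}
\item[(i)] $(\gb,\F)$ is uniquely ergodic w.r.t. the fixed-point subalgebra;
\item[(ii)] $(\ga,\theta)$ is uniquely ergodic w.r.t. the fixed-point subalgebra and, for every ergodic state $\nu$ of $(\ga,\theta)$ and every $\g$,
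$$
\ch^G_{\nu\circ E,\g}=[\pi_{\nu\circ E}(\gb^\F_\g)\xi_{\nu\circ E}]\,.
$$
\end{itemize}
\end{thm}
\begin{proof}
(i)$\Longrightarrow$(ii) For $b\in\gb_\g$, the averages $M_i(b)$ converge in norm to an element of $\gb_\g^\F$. The trivial class gives the first assertion, and \eqref{met} gives the second.

(ii)$\Longrightarrow$(i) Let $\ce:\ga\to\ga^\theta$ be the limit of the averages, and fix $\g$. The space $\gb_\g$ is a right $\ga^\theta$-module with the semi-inner product
$$
(x|y):=\ce(E(x^*y))\,.
$$
Let $\cam$ be its Hausdorff completion, and consider the submodule
$$
\cl_o:=\gb_\g^\F+{\rm span}\{x-\F_g(x)\mid x\in\gb_\g,\ g\in G\}\,.
$$
If $\psi$ is a pure state of $\ga^\theta$, then $\nu:=\psi\circ\ce$ is ergodic and $\cam_\psi=\ch_{\nu\circ E,\g}$. In this Hilbert space, the first summand of $\cl_o$ is dense in the invariant vectors by assumption. The second is dense in their orthogonal complement, as for any unitary representation. By Lemma \ref{pierrot}, $\cl_o$ has dense image in $\cam$.

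Given $b\in\gb_\g$ and $\eps>0$, we can thus find $l\in\cl_o$ such that $x:=b-l$ satisfies $\|(x|x)\|\leq\eps^2$. Every $\f\in\cs(\gb)^\F$ agrees with $\f\circ\ce$ on $\ga$. Hence, by \eqref{index},
$$
|\f(b)-\f(l)|^2\leq\f(x^*x)\leq\|\chi_\g\|^2\f\big((x|x)\big)\leq\|\chi_\g\|^2\eps^2\,.
$$
Two invariant states which agree on $\gb^\F$ agree on $\cl_o$, and by this estimate they agree on $\gb_\g$. As $\g$ is arbitrary, they coincide.
\end{proof}

For a skew-product, the displayed condition in (ii) says that the continuous solutions of \eqref{meas} are dense in the space of all solutions. In particular, we obtain the converse of \cite{DFR1}, Proposition 10.6. For a commutative base, the next result is due to \cite{CDGR}.

\begin{cor}
\label{converse}
For a skew-product on $\gb=\ga\rtimes_\a\bz$ over any uniquely ergodic system $(\ga,\theta)$, the following are equivalent:
\begin{itemize}
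\item[(i)] it is uniquely ergodic w.r.t. the fixed-point subalgebra;
\item[(ii)] for each $n\in\bz$, all solutions of \eqref{meas} in $\ch_{\om_o}$ are continuous;
\item[(iii)] there is exactly one invariant conditional expectation onto $\gb^\F$.
\end{itemize}
\end{cor}
\begin{proof}
The spaces of solutions have dimension at most one by Theorem \ref{skew}, so (i)$\iff$(ii) follows from Theorem \ref{relative}. An invariant conditional expectation vanishes on $\cn$, whence (i)$\Longrightarrow$(iii).

Suppose that (i) fails, that is $\Psi(\gb^\F)\neq\gd$. Then $m>0$, and $\Psi(\gb^\F)$ is a proper rotation-invariant unital $C^*$-subalgebra of $C^*(W)\cong C(\bt)$. It therefore equals $C^*(W^k)$ with $k=0$ or $k\geq2$. The $\tau$-preserving conditional expectation $R_k$ onto it satisfies $R_k(W)=0$. Identify $\gb^\F$ with its image under $\Psi$. By Theorem \ref{structure} (iv), the maps
$$
b\mapsto R_k\big((I+t\,{\rm Re}\,W)\Psi(b)\big)\,,\quad -1\leq t\leq1\,,
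$$
are invariant conditional expectations onto $\gb^\F$. They are distinct: if $\Psi(b)=W^*$, then $\tau$ takes the value $t/2$ on the image of $b$.
\end{proof}

\section{Minimality of the skew-product}
\label{secmin}

A system $(\gb,\F)$ is \emph{minimal} \cite{LP} if its only invariant hereditary $C^*$-subalgebras, or equivalently its only invariant closed left ideals, are $\{0\}$ and $\gb$. This is called strong minimality in \cite{BS}. The weak-$*$ closed faces of $\cs(\gb)$ correspond bijectively to the closed left ideals $L$, through
$$
L\mapsto\{\psi\in\cs(\gb)\mid\psi(x^*x)=0\text{ for all }x\in L\}\,,
$$
see \cite{Pe}, Sections 3.10 and 3.11. Hence minimality means that $\cs(\gb)$ has no nonempty proper invariant closed face. Note that a proper closed face contains no faithful state. Also, every nonempty invariant compact convex set of states contains an invariant state, since $G$ is amenable.

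In this section $\gb=\ga\rtimes_\a\bz$ carries a skew-product over a \emph{strictly ergodic} base, so $\om$ is faithful. For a set $F$ of states on a $C^*$-algebra, we write
$$
\|x\|_F:=\sup_{\psi\in F}\psi(x^*x)^{1/2}\,.
$$
In the classical case, a proper minimal subset of $X\times\bt$ is contained in a set of the form $\{w(x)z^n=1\}$. The next result is the analogue for faces. The first half of its proof follows the classical argument of translating a minimal set along the fibres.

\begin{prop}
\label{faces}
The skew-product fails to be minimal if and only if there are $n>0$, a nonempty invariant closed face $\cf\subset\cs(\gb)$ and a sequence $(a_k)\subset\ga$ such that $\|V^na_k-I\|_\cf\to0$.
\end{prop}
\begin{proof}
Such a face is proper, because $\om(V^na_k)=0$.

Conversely, suppose that the system is not minimal. By compactness and Zorn's lemma, there is a proper face $\cf$ which is minimal among the nonempty invariant closed faces. It contains an invariant state but does not contain $\om$, so $m>0$ in Theorem \ref{skew}. The invariant states in $\cf$ form a closed face of $\cp(\bt)$, namely $\cp(Z)$ for a nonempty proper closed set $Z\subset\bt$.

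Each translate $\cf\circ\rho_z$ is again a minimal invariant closed face, and its invariant states form $\cp(z^mZ)$. Two such faces are equal or disjoint. Replacing $\cf$ by a translate, we may assume that $1\in Z$. For $\lambda\in Z$, the sets $\lambda Z$ and $Z$ then meet, and hence coincide. Thus $Z$ is a proper closed subgroup of $\bt$, that is the group of $r$-th roots of unity for some $r\geq1$.

Put $n:=mr$, and choose $b\in V^n\ga$ with $\Psi(b)=W^r$. Let $C\subset V^n\ga-I$ be the convex hull of the orbit of $b-I$, and define
$$
d(\psi):=\inf_{x\in C}\psi(x^*x)\,,\quad\psi\in\cf\,.
$$
This function is concave, upper semicontinuous and invariant. If $\f\in\cf$ is invariant, the spectral measure of $W$ at $\xi_\f$ is supported by $Z$. The mean ergodic theorem then gives
$$
d(\f)=\|P_\f\pi_\f(b-I)\xi_\f\|^2=\|(W^r-I)\xi_\f\|^2=0\,.
$$
For $\eps>0$, the invariant compact convex set $\{d\geq\eps\}$ has therefore no invariant state, and must be empty. Hence $d=0$ on $\cf$.

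Finally, $\psi(x^*x)$ is continuous and affine in $\psi$, and convex in $x$. As $\cf$ is compact, the minimax theorem \cite{Fan} yields
$$
\inf_{x\in C}\|x\|_\cf^2=\sup_{\psi\in\cf}d(\psi)=0\,.\qedhere
$$
\end{proof}

For the rest of the section, $\ga=C(X)$ with $X$ compact Hausdorff, and $\om_o$ is a measure $\mu$ of full support. We use the same symbols for automorphisms of $C(X)$ and the underlying homeomorphisms. Applying $\F_g$ to $VaV^*=\a(a)$ shows that $\a$ commutes with $\theta$. By unique ergodicity, $\mu$ belongs to the set $\cp_\a$ of $\a$-invariant probability measures.

\begin{defin}
Let $F$ be the smallest closed face of $\cp_\a$ containing $\mu$. We denote by $L^2(X,F)$ the completion of $C(X)$ in the norm $\|\cdot\|_F$.
\end{defin}

This space depends only on $(X,\a,\mu)$. The face $F$ is $\theta$-invariant, so the maps $a\mapsto v_{n,g}\theta_g(a)$ extend to isometries, and \eqref{cont} makes sense in $L^2(X,F)$.

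\begin{lem}
\label{modulus}
Let $f\in L^2(X,F)$ be a solution of \eqref{cont} with $\|f\|_F=1$. Then $f$ is the limit of functions $a_k\in C(X)$ with $\|a_k\|_\infty\leq1$ and $\|1-|a_k|\|_F\to0$. In particular, $(a_k)$ converges in $L^2(X,\mu)$ to a solution of \eqref{meas} of norm one.
\end{lem}
\begin{proof}
Take any sequence $(a_k)\subset C(X)$ converging to $f$. For all $g\in G$,
$$
\big\|\theta_g(|a_k|)-|a_k|\big\|_F\leq\|v_{n,g}\theta_g(a_k)-a_k\|_F\leq2\|a_k-f\|_F\,.
$$
Averaging over $g$ and using unique ergodicity, we get $\|\mu(|a_k|)-|a_k|\|_F\to0$. Since $\|a_k\|_F\to1$, it follows that $\|1-|a_k|\|_F\to0$. Now replace $a_k$ by $a_k/\max(1,|a_k|)$. The last assertion holds because $\mu\in F$.
\end{proof}

\begin{thm}
\label{minimal}
For a skew-product on $C(X)\rtimes_\a\bz$ over a strictly ergodic base, the following are equivalent:
\begin{itemize}
\item[(i)] it is minimal;
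\item[(ii)] \eqref{cont} has no nonzero solution in $L^2(X,F)$ for any $n\neq0$;
\item[(iii)] \eqref{cont} has no nonzero solution in $L^2(X,F)$ for any $n>0$.
\end{itemize}
\end{thm}
\begin{proof}
(ii)$\Longrightarrow$(iii) is obvious.

(iii)$\Longrightarrow$(i) Suppose that the system is not minimal, and take $n$, $\cf$ and $(a_k)$ as in Proposition \ref{faces}. The set
$$
F':=\{\psi|_{C(X)}\mid\psi\in\cf\}\cap\cp_\a
$$
is compact and convex. It contains $\mu$, because $\cf$ contains an invariant state.

We claim that $F'$ is a face of $\cp_\a$. Let $\nu=\psi|_{C(X)}\in F'$ with $\psi\in\cf$, and let $\nu'\in\cp_\a$ satisfy $\nu'\leq c\nu$ for some $c>0$. The density of $\nu'$ is $\a$-invariant $\nu$-a.e., so it has an everywhere invariant Borel version $q$ with $0\leq q\leq c$. The operator $\pi_\psi(q)$ given by the Borel functional calculus commutes with $\pi_\psi(C(X))$ and with $\pi_\psi(V)$. Hence
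$$
\psi':=\langle\pi_\psi(\,\cdot\,)\pi_\psi(q)\xi_\psi,\xi_\psi\rangle
$$
is a state of $\gb$ with $\psi'\leq c\psi$. It lies in $\cf$ and restricts to $\nu'$, which proves the claim.

It follows that $F\subset F'$, and so $\|a\|_F\leq\|a\|_\cf=\|V^na\|_\cf$ for $a\in C(X)$. Thus $(a_k)$ converges in $L^2(X,F)$. Its limit is nonzero, since $\mu(|a_k|^2)\to1$. It solves \eqref{cont}, since
$$
\|v_{n,g}\theta_g(a_k)-a_k\|_F\leq\|\F_g(V^na_k)-V^na_k\|_\cf\leq2\|V^na_k-I\|_\cf\longrightarrow0\,.
$$

(i)$\Longrightarrow$(ii) Suppose that there is a solution of norm one at a level $n\neq0$. Take $(a_k)$ as in Lemma \ref{modulus}, and put $b_k:=V^na_k$. The set
$$
F_n:=\Big\{\nu\in\cp_{\a^n}\ \Big|\ \frac1{|n|}\sum_{j=0}^{|n|-1}\nu\circ\a^j\in F\Big\}
$$
is a $\theta$-invariant closed face of $\cp_{\a^n}$ containing $\mu$. Let $\Sigma$ be the invariant compact convex set of the states of $\gb$ whose restriction to $C(X)$ lies in $F_n$. For $\psi\in\Sigma$ and $a\in C(X)$,
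$$
|\psi(V^na)|\leq\psi(|a|^2)^{1/2}\leq|n|^{1/2}\|a\|_F\,.
$$
Therefore $\psi(b_k)$ converges uniformly on $\Sigma$ to a continuous affine function, which is invariant because the limit of $(a_k)$ solves \eqref{cont}. Hence
$$
\cf:=\{\psi\in\Sigma\mid\psi(b_k)\to1\}
$$
is closed, convex and invariant. It does not contain $\om$.

We check that $\cf$ is nonempty. By Lemma \ref{modulus}, $\pi_\om(b_k)\xi_\om$ converges to an invariant unit vector, and so does $\Psi(b_k)\xi_\om$. By Theorem \ref{skew}, $m>0$, $m$ divides $n$, and $\Psi(b_k)=c_kW^{n/m}$ with $c_k\to c\in\bt$. Choose $\lambda\in\bt$ with $c\lambda^{n/m}=1$. The invariant state given by the Dirac measure at $\lambda$ restricts to $\mu$ and belongs to $\cf$.

We finally check that $\cf$ is a face. Let $t\psi_1+(1-t)\psi_2\in\cf$ with $0<t<1$. As $\|b_k\|\leq1$, we have $\psi_j(b_k)\to1$ for $j=1,2$. Thus $\pi_{\psi_j}(b_k)\xi_{\psi_j}\to\xi_{\psi_j}$, and in particular $\psi_j(1-|a_k|^2)\to0$. For $a\in C(X)$ we obtain
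$$
\psi_j(a)=\lim_k\psi_j(b_k^*ab_k)=\lim_k\psi_j\big(|a_k|^2\a^{-n}(a)\big)=\psi_j(\a^{-n}(a))\,.
$$
So the restrictions of $\psi_1$ and $\psi_2$ lie in $\cp_{\a^n}$, and hence in its face $F_n$. This gives $\psi_1,\psi_2\in\cf$, and the system is not minimal.
\end{proof}

\begin{cor}
\label{extremes}
In the setting of Theorem \ref{minimal}:
\begin{itemize}
\item[(i)] if $\a$ has finite order, the skew-product is minimal if and only if it is topologically ergodic;
\item[(ii)] if $L^\infty(X,\mu)^\a$ is finite dimensional, the skew-product is minimal if and only if it is uniquely ergodic.
\end{itemize}
\end{cor}
\begin{proof}
(i) If $\a^p=\id$, then $\cp_\a\cong\cp(X/\a)$, and $F=\cp_\a$ because $\mu$ has full support. Hence $\|a\|_\infty\leq p^{1/2}\|a\|_F$ and $L^2(X,F)=C(X)$. By Fourier expansion, topological ergodicity means that \eqref{cont} has no nonzero solution in $C(X)$ for $n\neq0$.

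(ii) The probability measures $q\mu$ with $q\in L^\infty(X,\mu)^\a$ form a face of $\cp_\a$. It is a finite-dimensional simplex, so it is closed, and its elements are dominated by a fixed multiple of $\mu$. Hence $L^2(X,F)=L^2(X,\mu)$, and Theorem \ref{skew} applies.
\end{proof}

Both hypotheses in the corollary are sharp. As in Furstenberg's example \cite{Fu}, we obtain the required cocycles by exponentiating a continuous real cocycle with a discontinuous transfer function.

\begin{thm}
\label{sharp}
Let $\theta$ be a strictly ergodic homeomorphism of a compact metrisable space $X$, with invariant measure $\mu$, and let $\a$ be a homeomorphism commuting with $\theta$.
\begin{itemize}
\item[(i)] If $\a$ has infinite order, there is $u\in C(X;\bt)$ such that $\F_{\theta,u}$ is topologically ergodic but not minimal.
\item[(ii)] If $L^\infty(X,\mu)^\a$ is infinite dimensional, there is $u\in C(X;\bt)$ such that $\F_{\theta,u}$ is minimal but not uniquely ergodic.
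\end{itemize}
In both cases $u$ can be chosen so that $m=1$.
\end{thm}
\begin{proof}
Let $\|\cdot\|_*$ stand for $\|\cdot\|_F$ in case (i), and for the norm of $L^2(X,\mu)$ in case (ii). For each $k\geq1$, we first find $p_k\in C(X;[0,1])$ and a set $Y_k$ of positive measure such that
\begin{equation}
\label{bumps}
\|p_k\|_*\leq k^{-2}4^{-k}\,,\qquad\nu_k(\{p_k=1\})\geq1/2\,,
\end{equation}
where $\nu_k$ is the normalised restriction of $\mu$ to $Y_k$.

In case (i), the fixed points of $\a^j$, $j\neq0$, form a proper closed $\theta$-invariant set, which is empty because $\theta$ is minimal. For every $R$ there is thus a nonempty open set $O$ with $R$ disjoint $\a$-translates, so that $\nu(O)\leq1/R$ for all $\nu\in\cp_\a$. With $R$ large, take $p_k$ supported in $O$ and equal to $1$ on a nonempty open set $Y_k$.

In case (ii), take an $\a$-invariant set $Y_k$ of sufficiently small positive measure. By regularity and Urysohn's lemma, there is $p_k$ which equals $1$ on a compact subset of $Y_k$ of measure at least $\mu(Y_k)/2$ and satisfies $\mu(p_k^2)\leq2\mu(Y_k)$. Note that $\nu_k\in F$ in this case.

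Now define
$$
h_k:=k\max_{j\in\bz}\Big(1-\frac{|j|}{k2^k}\Big)_{\!+}\theta^j(p_k)\in C(X)\,.
$$
We have $h_k\geq kp_k$, $\|h_k-\theta(h_k)\|_\infty\leq2^{-k}$, and $\|h_k\|_*\leq2^{1-k}$ by \eqref{bumps}. Hence $h:=\sum_kh_k$ converges in $L^2(X,\mu)$, and $\phi:=\sum_k(h_k-\theta(h_k))$ is continuous.

For $t\in\br$, consider the skew-product with $u:=\a(e^{it\phi})$, that is $\F(V)=Ve^{it\phi}$. For $n>0$ we have $v_{n,1}=\prod_{j=0}^{n-1}\a^{-j}(e^{it\phi})$. Therefore $m=1$, and the solutions of \eqref{meas} at level $n$ are the multiples of
$$
e^{itH_n}\,,\qquad H_n:=\sum_{j=0}^{n-1}\a^{-j}(h)\,.
$$
Since $H_n\geq h\geq kp_k$, we have $\nu_k(\{H_n\geq k\})\geq1/2$ for all $k$.

On $L^\infty(X,\mu)$ consider the seminorm $N(f):=\sup_k\|f\|_{L^2(X,\nu_k)}$. Let $T_n$ be the set of those $t$ for which $e^{itH_n}$ lies in the $N$-closure of $C(X)$. We claim that $T_n$ is meagre. If $(f_j)$ is a dense sequence in $C(X)$, then $T_n$ is covered by the sets
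$$
\{t\in\br\mid N(e^{itH_n}-f_j)\leq1/4\}\,,
$$
which are closed by dominated convergence. Suppose that one of them contains a closed interval of length $\eps>0$. For $0\leq s\leq\eps$ we then have $N(e^{isH_n}-1)\leq1/2$, and so $\int\cos(sH_n)\,\di\nu_k\geq7/8$ for all $k$. Averaging over $s$ gives
$$
\frac78\leq\int_X\frac{\sin(\eps H_n)}{\eps H_n}\,\di\nu_k\leq\frac12+\frac1{\eps k}\,,
$$
which is false for large $k$. This proves the claim, and we fix $t\notin\bigcup_{n>0}T_n$.

In case (i), there is no nonzero continuous solution at a positive level. Taking adjoints of invariant elements, the same holds at negative levels, so $\F$ is topologically ergodic. On the other hand, the functions $\exp(it\sum_{k\leq l}h_k)$ converge in $L^2(X,F)$, as $l\to\infty$, to a solution of norm one at level $1$. By Theorem \ref{minimal}, $\F$ is not minimal.

In case (ii), $\F$ is not uniquely ergodic, since $m=1$. Suppose that there is a nonzero solution in $L^2(X,F)$ at a level $n>0$. By Lemma \ref{modulus}, some $\|\cdot\|_F$-Cauchy sequence in $C(X)$ converges to $e^{itH_n}$ in $L^2(X,\mu)$, and hence in each $L^2(X,\nu_k)$. As $\nu_k\in F$, the convergence is uniform in $k$. This gives $t\in T_n$, a contradiction. By Theorem \ref{minimal}, $\F$ is minimal.
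\end{proof}

\section{Examples}
\label{secex}

In all the examples, $G=\bz$.

\begin{examp}
\label{extorus}
Let $X=\bt$, let $\theta$ be any irrational rotation, and let $\a$ be the rotation by $2\pi\vartheta$. The crossed product is the noncommutative torus $\ba_\vartheta$, and we apply Corollary \ref{extremes} and Theorem \ref{sharp}.

If $\vartheta$ is rational, minimality is equivalent to topological ergodicity and is strictly weaker than unique ergodicity. If $\vartheta$ is irrational, minimality is equivalent to unique ergodicity and is strictly stronger than topological ergodicity. In particular, the question in \cite{CDGR} has a negative answer on every irrational noncommutative torus.

For an intermediate case, let $\theta$ be a minimal rotation of $X=\bt^2$, and let $\a$ be an irrational rotation of the second coordinate. Then $F=\cp_\a$ consists of the products of an arbitrary probability measure with Haar measure, and $L^2(X,F)=C(\bt;L^2(\bt))$. Both parts of Theorem \ref{sharp} apply, so the three properties are distinct.
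\end{examp}

\begin{examp}
Corollary \ref{extremes} (i) fails over a noncommutative base, even if $\a=\id$ and $u$ is a scalar.

Let $\F$ be a topologically ergodic, non-minimal skew-product on $\ba_\vartheta$ with $m=1$, as in Example \ref{extorus}. At each level $n$ it has a measurable solution $\eta_n$ of modulus one. Choose $\lambda\in\bt$ such that no $\lambda^j$, $j\neq0$, is an eigenvalue of $\theta$ on $L^2(\bt)$. Dividing by $\eta_n$, we see that
\begin{equation}
\label{twist}
\lambda^jv_{n,1}\theta(\eta)=\eta\,,\quad 0\neq\eta\in L^2(\bt)\quad\Longrightarrow\quad j=0\,.
\end{equation}
By Theorem \ref{skew}, $\theta':=\F\circ\rho_\lambda$ is then strictly ergodic on $\ba_\vartheta$.

On $\ba_\vartheta\rtimes_\id\bz=C(\bt;\ba_\vartheta)$, the skew-product over $\theta'$ with $u=\bar\lambda I$ sends $f$ to the function $z\mapsto\theta'(f(\bar\lambda z))$. The automorphism $f(z)\mapsto\rho_z^{-1}(f(z))$ conjugates it to $f(z)\mapsto\F(f(\bar\lambda z))$. The latter is topologically ergodic, by Fourier expansion, \eqref{twist} and the topological ergodicity of $\F$. It is not minimal, since it preserves $C(\bt;L)$ for every $\F$-invariant closed left ideal $L$.
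\end{examp}

\begin{examp}
For $K=\bt^2$, the invariant states need not form a simplex, and the implication (iii)$\Longrightarrow$(i) of Corollary \ref{converse} can fail.

Let $\theta$ be an irrational rotation of $X=\bt$. Theorem \ref{sharp} (ii) with $\a=\id$ gives $v\in C(X;\bt)$ such that, for each $n\neq0$, the equation $v^n\theta(\eta)=\eta$ has a nonzero measurable solution but no nonzero continuous one. Let $S,V$ be the generators of $\ba_\vartheta$, with $\vartheta$ irrational. On $\gb:=C(X)\otimes\ba_\vartheta$, extend $\theta$ by
$$
\F(S):=S\,,\qquad\F(V):=vV\,.
$$
This is a compact extension for the gauge action of $\bt^2$, with $\gb^\F=C^*(S)$. It is not uniquely ergodic w.r.t. the fixed-point subalgebra, by Theorem \ref{relative}.

By Theorem \ref{structure}, all spectral subspaces of $\gd$ are one dimensional. Hence $\gd$ is generated by $\Psi(S)$ and a unitary $\Psi(aV)$, with $a\in C(X)$. By part (iv) of that theorem, these satisfy the same commutation relation as $S$ and $V$. Thus $\gd\cong\ba_\vartheta$ and $\cs(\gb)^\F\cong\cs(\ba_\vartheta)$.

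A conditional expectation onto $C^*(S)$ is unchanged under conjugation by $S$, so it annihilates $aS^jV^n$ for $n\neq0$. If it is $\F$-invariant, it sends $aS^j$ to $\mu(a)S^j$. These formulae do define an invariant conditional expectation, which is therefore unique. An earlier example of this phenomenon, which answers a question in \cite{AD}, is due to Ursu and is reported in \cite{CDGR}.
\end{examp}

\begin{examp}
\label{excuntz}
We finally show that the projection $e$ is needed in Theorem \ref{skew} (iii). Let $\ga=\mathcal O_\infty$ be generated by isometries $s_j$, $j\in\bz$, with orthogonal ranges, and let $\theta(s_j):=s_{j+1}$. For $y\in\ga$, orthogonality of the ranges gives
$$
\Big\|\sum_{k=0}^{l-1}\theta^k(s_jy)\Big\|\leq\sqrt l\,\|y\|\,.
$$
Hence $\theta$ is uniquely ergodic, and $\om_o$ is the vacuum state on the full Fock space over $\ell^2(\bz)$. Here $\pi_{\om_o}(\ga)''=\cb(\ch_{\om_o})$, and $e$ is the projection onto the vacuum.

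Take $\a=\id$ and $u=\lambda I$, where $\lambda\in\bt$ is not a root of unity. The only eigenvalue of $U_1^{\om_o}$ is $1$, so $m=0$ and the skew-product is uniquely ergodic. Nevertheless, \eqref{vn} has a nonzero solution in $\pi_{\om_o}(\ga)''$ at every level $n$. It is the operator which multiplies the $j$-th basis vector of the one-particle space by $\lambda^{nj}$ and vanishes on the orthogonal complement of that space.
\end{examp}

\end{document}
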